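# Learning a Game One Price at a Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal who can pay and signal no-regret agents can recover their utility functions. Zhang, Lin, Chen, and Sandholm proved that $M^{O(1)}/\varepsilon^2$ rounds suffice to learn a game with $M$ action profiles to precision $\varepsilon$, and that this is tight up to the exponent. We give a shorter, elementary proof of both halves. Our algorithm compares two actions at a time by moving a single price up and down, and its analysis rests on one scalar telescoping sum. Our lower bound changes a single payoff at the least-played profile. The two arguments also identify the exponent: against agents with regret $C\sqrt T$, the optimal number of rounds is $\tilde\Theta(C^2M^2/\varepsilon^2)$.

## 1 Introduction

The preferences of an agent who always best-responds are easy to measure: raise the price of one action until the agent switches to another. A no-regret learner is harder to read. Its guarantee concerns only cumulative reward, so it may switch early or late, and a lucky stretch lets it play badly afterwards. In a game, its reward also depends on other learners.

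Zhang et al. (2026) showed that payments and signals overcome these difficulties, whichever no-regret algorithms the agents run. Their proof goes through an auxiliary zero-sum game over a polytope of payment vectors. This raises a question:

> *Can we learn the game just by looking for the price at which an agent switches?*

We show that we can. The price need not converge, but its average is accurate.

### 1.1 Overview of our results

Consider $n$ agents and $M$ action profiles. Suppose that over $T$ rounds each agent has regret at most $C\sqrt T$ under each signal. We prove the main theorem of Zhang et al. (their Theorem 1.1), in their model, in the following sharper form.

**Theorem 1.1** (Informal version of Theorems 4.3 and 4.4). *For $C\ge1$, a principal can learn any game to precision $\varepsilon$ in $O(n^4C^2M^2/\varepsilon^2)$ rounds, and every principal needs $C^2M^2/(16\varepsilon^2)$ rounds.*

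Since $n\le\log_2M$, the bounds agree up to logarithmic factors. The original upper bound was $O((nm^3M^3+n^4m^4C^2M^2)/\varepsilon^2)$, where $m$ is the largest number of actions of an agent. The original lower bound was $\max\{\tilde\Omega(nM)\log\frac1\varepsilon,\ C^2/(4\varepsilon^2)\}$.

To compare actions $a$ and $b$, we pay $1+q/2$ for $a$, pay $1-q/2$ for $b$, and pay nothing for other actions. The rewards of $a$ and $b$ then lie symmetrically around a fixed level that no other action exceeds. As a result, other actions drop out of the analysis, however often they are played. The regret against $a$ and the regret against $b$ bound the average of $q$ from opposite sides.

This simplifies the original proof in three places.

- **One agent.** We need no zero-sum game, lemma about its approximate equilibria, normalization of utilities, or projection onto a polytope.
- **Many agents.** The original proof repeats the analysis, accumulates errors across phases using anytime regret, and subtracts consecutive partial sums. Here each comparison has its own signal, and the single-agent statement applies to it directly.
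- **Lower bound.** One pigeonhole argument replaces two separate arguments, by counting and by indistinguishability.

Section 4 contains the whole proof and uses no outside theorem. Like the original algorithm, ours is deterministic and pays at most $2$ per agent per round. It uses up to $nM$ signals, independently of $\varepsilon$, whereas the original gives each agent one signal per action plus one more. The theorem does not restrict the signal sets, but Appendix A.1 shows that our price rule also works with the original ones.

### 1.2 Related research

*Learning games through payments* was introduced by Zhang et al. (2026). We keep three of their ideas: moving payments against the observed play and averaging them, holding the other agents in place with a payment of $2$, and hiding a change of utilities inside the regret allowance. They also mention fresh signals as a way to run a binary search.

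Yorulmaz and Başar (2026) develop such a search. They learn utility gaps one at a time by halving, with a new signal for every epoch, and obtain $O(n^3M/\varepsilon^2)$ rounds for constant $C$. Their assumption is stronger: a signal sent $N$ times must have regret at most $C\sqrt N$. Under that assumption our proof gives their bound too, with no search intervals or epoch schedule.

Our price rule is the *up-and-down method* of Dixon and Mood (1948), with the averaging estimator of Brownlee et al. (1953). Lemma 4.1 is the one-dimensional case of Zinkevich's (2003) calculation for gradient descent. Inferring values from regret inequalities goes back to Nekipelov et al. (2015). Perturbing a rarely played option is a standard device in *bandit lower bounds* (e.g., Auer et al., 2002). What we add is the symmetric two-action payment, which makes the scalar calculation sufficient, and the use of the bandit device to determine the exponent.

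## 2 Preliminaries

**Notations.** We write $\mathrm{clip}(y)$ for the point of $[-1,1]$ nearest to $y$. A tilde on $\Omega$ or $\Theta$ hides logarithmic factors. Throughout, $0<\varepsilon\le1$.

**Normal-form games.** Agent $i\in\{1,\dots,n\}$ has a set $A_i$ of $m_i\ge2$ actions and a utility function $U_i:A\to[0,1]$, where $A=\prod_iA_i$. Put $M=|A|$ and $m=\max_im_i$. A mixed strategy $x_i$ plays action $c$ with probability $x_i(c)$. Utilities extend to independent mixed strategies by expectation. The subscript $-i$ denotes all agents but $i$. If profiles $\mathbf a,\mathbf b$ differ only in agent $i$'s action, we call $U_i(\mathbf b)-U_i(\mathbf a)$ a *gap*.

## 3 The Problem: Learning from No-Regret Agents

We recall the model of Zhang et al. (2026). The principal knows the action sets but not the utilities. Each round $t=1,\dots,T$ has three steps.

1. The principal chooses payments $P_i^t:A_i\to[0,B]$, where $B\ge2$ is a constant, and sends each agent $i$ a signal $s_i^t$.
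2. Each agent sees its signal, but not the current payments, and chooses a mixed strategy $x_i^t$.
3. The principal observes the profile $\mathbf x^t$. Agent $i$ earns the *reward* $U_i^t(\mathbf x^t)$, where $U_i^t(\mathbf a)=U_i(\mathbf a)+P_i^t(a_i)$.

**The agents' guarantee.** The regret of agent $i$ over a set $I$ of rounds is
$$\mathrm{Reg}_i(I)=\max_{c\in A_i}\sum_{t\in I}\big[U_i^t(c,\mathbf x_{-i}^t)-U_i^t(\mathbf x^t)\big].$$
The only assumption on the agents is that, for a known constant $C$,
$$\mathrm{Reg}_i(\{\tau\le t:s_i^\tau=s\})\le C\sqrt T\qquad\text{for all agents } i,\text{ signals } s,\text{ and } t\le T.\tag{1}$$
In particular, they may coordinate. Observing realized actions is the special case in which every $x_i^t$ is a point mass.

**The goal.** An output $\tilde U$ is *$\varepsilon$-accurate* if there are functions $W_i:A_{-i}\to\mathbb R$ with
$$|U_i(\mathbf a)+W_i(\mathbf a_{-i})-\tilde U_i(\mathbf a)|\le\varepsilon\qquad\text{for all } i \text{ and }\mathbf a.$$
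The shifts $W_i$ must be allowed because they do not affect regret. They cancel in gaps, so an $\varepsilon$-accurate output determines every gap to within $2\varepsilon$.

A deterministic principal *$\varepsilon$-learns in $T$ rounds* if its output is $\varepsilon$-accurate for every game on the given action sets and every play satisfying (1). Appendix A.2 treats randomized principals.

## 4 Learning a Game by Pricing Two Actions

We first measure one gap of a single agent, then apply that measurement in a game, and finally prove the lower bound.

### 4.1 The single-agent case

Let a single agent have utility function $u$, and fix two of its actions $a\ne b$. Algorithm 1 estimates $g=u(b)-u(a)$. It maintains a price $q_t$ for choosing $b$ over $a$, which rises when the agent plays $b$ and falls when it plays $a$.

> **Algorithm 1: Comparing actions $a$ and $b$**
>
> 1. Set $q_1=0$.
> 2. For $t=1,\dots,L$:
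>    - Pay $1+q_t/2$ for $a$, pay $1-q_t/2$ for $b$, and pay $0$ for every other action.
>    - Observe $z_t=x^t(b)-x^t(a)$ and set $q_{t+1}=\mathrm{clip}(q_t+z_t/\sqrt L)$.
> 3. Return $\bar q=\frac1L\sum_{t=1}^Lq_t$.

The agent gains by playing $b$ when $q_t<g$ and $a$ when $q_t>g$. Doing so pushes the price toward $g$, which limits the total gain.

**Lemma 4.1.** *Let $g,z_1,\dots,z_L\in[-1,1]$, let $q_1=0$, and let $q_{t+1}=\mathrm{clip}(q_t+z_t/\sqrt L)$. Then $\sum_{t=1}^L(g-q_t)z_t\le\sqrt L$.*

*Proof.* Put $e_t=g-q_t$. Clipping does not increase the distance to $g$, so
$$e_{t+1}^2\le\big(e_t-z_t/\sqrt L\big)^2\le e_t^2-2e_tz_t/\sqrt L+1/L.$$
Summing over $t$ gives $\frac{2}{\sqrt L}\sum_te_tz_t\le e_1^2+1\le2$. ∎

**Proposition 4.2.** *For any play $x^1,\dots,x^L$ with regret at most $\rho$, Algorithm 1 returns $\bar q$ with $|g-\bar q|\le(\sqrt L+2\rho)/L$.*

*Proof.* Put $e_t=g-q_t$ and $v=1+\frac12(u(a)+u(b))$. In round $t$, action $b$ earns $v+e_t/2$, action $a$ earns $v-e_t/2$, and any other action earns at most $1\le v$.

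In total, the agent therefore earns at most $Lv+\frac12\sum_te_tz_t$, while the better of the fixed actions $a$ and $b$ earns $Lv+\frac12|\sum_te_t|$. The regret bound and Lemma 4.1 give
$$L\,|g-\bar q|=\Big|\sum_te_t\Big|\le\sum_te_tz_t+2\rho\le\sqrt L+2\rho.\qquad∎$$

### 4.2 The multi-agent case

Fix a reference action $o_i$ for each agent. We compare every other action with it, while paying the remaining agents to stay in place.

> **Algorithm 2: Learning the game**
>
> Set $\tilde U_i(o_i,\cdot)=0$ for all $i$. For each agent $i$, action $b\ne o_i$, and profile $\mathbf a_{-i}$, run a *phase* of $L$ rounds:
>
> 1. Send all agents the signal $(i,b,\mathbf a_{-i})$ throughout the phase.
> 2. Pay each agent $j\ne i$ the amount $2$ for $a_j$ and $0$ for other actions.
> 3. Run Algorithm 1 on agent $i$ with actions $o_i$ and $b$, and set $\tilde U_i(b,\mathbf a_{-i})=\bar q$.

Let $K\le nM$ be the number of phases, so that $T=KL$.

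**Theorem 4.3.** *With $L=\lceil(1+4nC\sqrt K)^2/\varepsilon^2\rceil$, Algorithm 2 $\varepsilon$-learns in $O\big((nM+n^4C^2M^2)/\varepsilon^2\big)$ rounds.*

*Proof.* Fix a phase $(i,b,\mathbf a_{-i})$. Its signal is used nowhere else, so every agent has regret at most $R=C\sqrt{KL}$ over it.

An agent $j\ne i$ earns at least $2$ from $a_j$ and at most $1$ from any other action. Hence $\sum_t(1-x_j^t(a_j))\le R$. Let $\delta_t$ be the probability under $\mathbf x^t_{-i}$ of a profile other than $\mathbf a_{-i}$. A union bound gives $\sum_t\delta_t\le(n-1)R$.

Replacing $\mathbf x_{-i}^t$ by $\mathbf a_{-i}$ changes the reward of any strategy of agent $i$ by at most $\delta_t$. So, viewed as a single agent with utility $U_i(\cdot,\mathbf a_{-i})$, agent $i$ has regret at most $R+2(n-1)R\le2nR$. By Proposition 4.2,
$$\big|U_i(b,\mathbf a_{-i})-U_i(o_i,\mathbf a_{-i})-\tilde U_i(b,\mathbf a_{-i})\big|\le\frac{\sqrt L+4nR}{L}.\tag{2}$$
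The right side equals $(1+4nC\sqrt K)/\sqrt L\le\varepsilon$. Take $W_i=-U_i(o_i,\cdot)$. ∎

Under the stronger assumption of Yorulmaz and Başar (2026), we may take $R=C\sqrt L$ in (2). Then $L=\lceil(1+4nC)^2/\varepsilon^2\rceil$ suffices, which gives their bound of $O(n^3M/\varepsilon^2)$ rounds for constant $C$.

### 4.3 Lower bound

Some profile is played rarely, and lowering a payoff there adds little regret.

**Theorem 4.4.** *Let $\varepsilon<1/4$. For any action sets and any signal sets, a principal that $\varepsilon$-learns in $T$ rounds has $T\ge C^2M^2/(16\varepsilon^2)$.*

*Proof.* Let $U$ be the game in which all utilities equal $1$. Generate a play by letting every agent take a best-paid action in every round. The principal is deterministic, so this is a fixed sequence of profiles, which the agents can follow without seeing the payments. In $U$, it has regret at most $0$ over every set of rounds.

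Some profile $\mathbf a^*$ occurs at most $T/M$ times. Obtain $U'$ from $U$ by lowering $U_1(\mathbf a^*)$ by $\delta=\min\{1,CM/\sqrt T\}$. This raises the reward of no deviation, and it lowers agent 1's total reward by at most $\delta T/M\le C\sqrt T$. So the same play satisfies (1) in $U'$.

The principal's output on this play must therefore be $\varepsilon$-accurate for both games. Agent 1's gaps at $\mathbf a^*$ differ by $\delta$ between the two, so $\delta\le4\varepsilon<1$. Hence $CM/\sqrt T\le4\varepsilon$. ∎

Some restriction on $\varepsilon$ is necessary, since the zero output is always $\frac12$-accurate.

Theorem 4.4 implies both terms of the original lower bound. It gives $C^2/(4\varepsilon^2)$ because $M\ge2$. It gives $\Omega(nM\log\frac1\varepsilon)$ for $C=\Omega(1)$ because $M\ge n$ and $\varepsilon^{-2}\ge\log\frac1\varepsilon$. Every adversarial no-regret algorithm has $C=\Omega(1)$, as coin-flip payments force expected regret $\Omega(\sqrt T)$. Appendix A.2 covers vanishing $C$ as well.

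## 5 Conclusions and Future Directions

One price per gap is enough to learn a game from arbitrary no-regret agents, and one perturbed payoff shows that this is nearly optimal. Together these close, up to logarithmic factors, the gap between the bounds of Zhang et al. (2026). Two questions remain.

- Is any part of the factor $n^4$ necessary?
- Can $\tilde\Theta(C^2M^2/\varepsilon^2)$ rounds be achieved with only $m_i+1$ signals for agent $i$?

## A Variants of the Results in Section 4

The proofs in Section 4 do not depend on this appendix.

### A.1 Using fewer signals

Lemma 4.1 also yields the original upper bound with the original signal sets. The signaling scheme and the subtraction of partial sums below are those of Zhang et al. (2026). Separate scalar prices replace their projected gradient descent.

**Proposition A.1.** *With signal sets $A_i\cup\{\bot\}$ and payments in $[0,2]$, a principal can $\varepsilon$-learn in $O\big((nm^2M^3+n^4m^4C^2M^2)/\varepsilon^2\big)$ rounds.*

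*Proof.* Run one phase of $L$ rounds for each pair $(i,\mathbf a_{-i})$, so that $T\le nML$. Each $j\ne i$ receives the signal $a_j$ and is paid $2$ for $a_j$ only. Agent $i$ receives $\bot$ and is paid $1-q_t(c)$ for each action $c$. The price $q_t(c)$ starts the phase at $0$ and follows the rule of Lemma 4.1 with $z_t=x_i^t(c)-1/m_i$. Its average over the phase is the output $\tilde U_i(c,\mathbf a_{-i})$.

Fix $i$ and put $R=C\sqrt T$. As in Theorem 4.3, each agent $j$ puts total mass at most $R$ on disobeying each of its $m_j$ action signals. So at all times, agent $i$'s regret under $\bot$, computed as if the others obeyed, is at most $R+2(n-1)mR\le2nmR$.

Let $e_t(c)=U_i(c,\mathbf a_{-i})-q_t(c)$, with $\mathbf a_{-i}$ the profile of the current phase. Let $D_k(c)$ be the sum of $e_t(c)$ over agent $i$'s first $k$ phases, and let $\mu_k$ be the mean of the entries of $D_k$. Apply the regret bound, and then Lemma 4.1 to each of the $km_i\le M$ price sequences. With $t$ ranging over these $k$ phases,
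$$\max_cD_k(c)-\mu_k\le2nmR+\sum_{t}\sum_ce_t(c)\Big(x_i^t(c)-\frac1{m_i}\Big)\le2nmR+M\sqrt L=:E.$$
The numbers $D_k(c)-\mu_k$ sum to zero, so they all lie in $[-mE,mE]$. Therefore, for the profile of phase $k$,
$$U_i(\cdot,\mathbf a_{-i})-\tilde U_i(\cdot,\mathbf a_{-i})=(D_k-D_{k-1})/L$$
is entrywise within $2mE/L\le2m\big(M+2nmC\sqrt{nM}\big)/\sqrt L$ of a constant. Choose the least $L$ that makes this last bound at most $\varepsilon$. ∎

### A.2 Robustness of the lower bound

Up to a constant factor, Theorem 4.4 survives if the principal may randomize and the agents must guarantee (1) in every environment. We use one standard fact. On rewards in $[0,D]$, multiplicative weights (MWU) tuned for horizon $T$ has regret at most $D\sqrt{(T\ln m)/2}$ at all times $t\le T$ (Cesa-Bianchi and Lugosi, 2006, Theorem 2.2).

**Proposition A.2.** *Let $\varepsilon\le1/5$ and $C\ge4(B+1)\sqrt{\log_2m}$. There are uncoupled agents, satisfying (1) in every environment, against which any principal that is $\varepsilon$-accurate with probability at least $2/3$ in every game needs $T>C^2M^2/(80\varepsilon)^2$.*

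*Proof.* Put $R=C\sqrt T$. Both the regret of MWU and the regret of a single round are at most $R/4$. Agents see their payment and reward vectors after each round. For each signal, an agent runs MWU on the payments alone. If its true regret under that signal ever exceeds $R/2$, it switches permanently to a fresh MWU on the true rewards. Its regret thus never exceeds $R/2+R/4+R/4=R$.

Suppose $T\le C^2M^2/(80\varepsilon)^2$. In the game $U\equiv1$, regrets stay at most $R/4$ and nobody switches. Let $N(\mathbf a)=\sum_t\prod_jx_j^t(a_j)$ in this game, and choose $\mathbf a^*$ with $\mathbb E\,N(\mathbf a^*)\le T/M$. Obtain $U'$ by lowering $U_1(\mathbf a^*)$ by $5\varepsilon$.

By Markov's inequality, $N(\mathbf a^*)\le4T/M$ with probability at least $3/4$. On that event, the same play has regret at most $R/4+20\varepsilon T/M\le R/2$ in $U'$ at all times. By induction on $t$, with the same coins for the principal, nobody switches in $U'$ and the two runs coincide. No output is $\varepsilon$-accurate for both games, so the two success probabilities sum to at most $5/4<4/3$. ∎

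**Vanishing $C$.** For completeness, the counting argument of Zhang et al. (2026) can be run for any $C\ge0$. Let $\varepsilon\le1/5$. Give all agents one utility function $\Phi$ that vanishes at a fixed profile and takes values in multiples of $5\varepsilon$. There are $(1+\lfloor1/(5\varepsilon)\rfloor)^{M-1}$ such games. The gaps determine $\Phi$, so any two of these games differ by at least $5\varepsilon$ in some gap and require different outputs. Playing a maximizer of $\Phi(\mathbf a)+\sum_iP_i^t(a_i)$ in each round incurs no regret, and there are only $M^T$ pure plays. Since $n\le\log_2M$,
$$T\ge\frac{(M-1)\log(1+\lfloor1/(5\varepsilon)\rfloor)}{\log M}=\tilde\Omega(nM)\log\frac1\varepsilon.$$
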